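\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title[A short proof of the doubling theorem]{A short proof of the doubling theorem for $O(m)\times O(n)$ invariant solutions to the Allen-Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Agudelo, Kowalczyk and Rizzi on entire $O(m)\times O(n)$-invariant solutions of $\Delta u+u-u^3=0$ with two interfaces that diverge logarithmically from a Lawson cone. The Jacobi-Toda system is treated as an initial value problem and is never linearised. One energy inequality controls its solutions, and the Schauder-Tychonoff theorem closes the construction. The argument uses neither the stability nor the nondegeneracy of the underlying minimal hypersurface.
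\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about bounded entire solutions of the \emph{Allen-Cahn equation}
\begin{equation}\label{AC}
S(u):=\Delta u+F(u)=0\quad\text{in }\R^{N+1},\qquad F(u):=u-u^3 .
\end{equation}
A single flat interface between the phases $-1$ and $+1$ is described by the one-dimensional solution
\[
H(t):=\tanh\big(t/\sqrt2\big).
\]
Curved interfaces follow minimal hypersurfaces. Pacard and Ritor\'e \cite{PR} built solutions from nondegenerate minimal hypersurfaces of compact manifolds, and del Pino, Kowalczyk and Wei \cite{DKW} used the minimal graph of \cite{BDG} to disprove De Giorgi's conjecture in $\R^9$. When several interfaces follow the same hypersurface, their positions obey a \emph{Jacobi-Toda system}; see \cite{DKWY,ADW}.

Let $m,n\ge2$ and $N+1=m+n$. Throughout, \emph{invariant} means $O(m)\times O(n)$-invariant. The hypersurfaces we consider are modelled at infinity on the Lawson cone
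\[
C_{m,n}:=\{(x,y)\in\R^m\times\R^n:\ (n-1)|x|^2=(m-1)|y|^2\}.
\]

\begin{definition}\label{adm}
A smooth, properly embedded minimal hypersurface $\Sigma\subset\R^{N+1}$ with $\dist(0,\Sigma)=1$ is \emph{admissible} if
\[
\Sigma=\{(a(s)x,b(s)y):\ s\ge0,\ x\in S^{m-1},\ y\in S^{n-1}\},
\]
where the unit speed curve $(a,b)$ starts orthogonally from a coordinate axis, lies in the open first quadrant for $s>0$, and both $(a,b)/|(a,b)|$ and $(a',b')$ converge, as $s\to\infty$, to the unit vector that generates $C_{m,n}$.
\end{definition}

The following classical result supplies the hypersurfaces of the doubling theorem.

\begin{theorem}[\cite{HS,SS,ABPRS,M}]\label{thSigma}
Let $m,n\ge3$ and $m+n\ge8$. Each of the two components of $\R^{N+1}\setminus C_{m,n}$ contains a unique smooth minimal hypersurface asymptotic to $C_{m,n}$ and at distance one from the origin. These two hypersurfaces $\Sigma^\pm_{m,n}$ are invariant and admissible.
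\end{theorem}

Pacard and Wei \cite{PW} found stable solutions of \eqref{AC} with one interface near a large dilation of $\Sigma^\pm_{m,n}$. Agudelo, Kowalczyk and Rizzi \cite{AKR} doubled this interface. For $\Sigma=\Sigma^\pm_{m,n}$, the next two theorems contain their Theorems 1.2 and 1.3.

\begin{theorem}\label{thJT}
Let $\Sigma$ be admissible and let $a_\star>0$. For all sufficiently small $\delta>0$ there is a smooth invariant solution on $\Sigma$ of
\[
\delta\big(\Delta_\Sigma w+|A_\Sigma|^2w\big)=2a_\star e^{-\sqrt2w}.
\]
\end{theorem}

\begin{theorem}\label{thMain}
Let $\Sigma$ be admissible. There are $\eps_0,C>0$ such that, for every $\eps\in(0,\eps_0)$, equation \eqref{AC} has a bounded solution $u_\eps$ with the following properties.
\begin{enumerate}
\item[(i)] $u_\eps$ is smooth and invariant.
\item[(ii)] The set $\{u_\eps=0\}$ has exactly two connected components. They are the normal graphs over $\Sigma_\eps:=\eps^{-1}\Sigma$ of smooth invariant functions $f_1<f_2$, and
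\[
\tfrac12\log|p|\le(-1)^jf_j(p)\le C\log|p|\qquad\text{for }p\in\Sigma_\eps,\ j=1,2.
\]
\item[(iii)] For every $R>0$,
\[
\int_{B_R}\frac12|\nabla u_\eps|^2+\frac14(1-u_\eps^2)^2\le CR^N .
\]
\end{enumerate}
\end{theorem}

Admissible hypersurfaces exist for all $m,n\ge2$ (see \cite{ABPRS,M} and the summary in \cite{AR2}). Hence Theorem \ref{thMain} also applies in dimensions $4\le N+1\le7$, where the cone is unstable.

Let us compare the proof with the earlier ones. In \cite{AKR} the Jacobi-Toda equation is solved by an expansion to high order in terms of the Lambert function, followed by the inversion of an oscillatory linearised operator on four separate intervals. The approximate solution of \eqref{AC} is then improved, a gluing system is solved, and the interfaces are found by contraction, which requires Lipschitz dependence at each stage. Agudelo and Rizzi \cite{AR1} extended this scheme to $k$ interfaces and to $m,n\ge2$, $m+n\ge8$, and proved that the Morse index is infinite. Recently, Gui, Jin, Liu, Wang, Wei and Zhao \cite{GJ} constructed stable solutions with several layers over a hyperplane, starting from a regular radial solution of a Toda system. We do not address $k\ge3$, the Morse index, or the finer asymptotics of the interfaces in \cite{AKR}.

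Our proof rests on two observations. First, the reduced equations have an error that is smaller than their main terms by a \emph{power} of $|p|$, so any logarithmic bound on the interfaces is enough. We take as unknown the right-hand side $g$ of the Jacobi-Toda system and solve the initial value problem. An energy inequality gives logarithmic bounds for every small $g$, and the final fixed point argument needs only continuity in $g$. Second, adding to the linearised Allen-Cahn operator its projection onto the two translation modes makes it invertible on all of $\R^{N+1}$. This removes the gluing system and the orthogonality constraints, and lets us work with weighted sup norms only.

Several ingredients are borrowed. The ansatz, the Fermi coordinates, the projection along normal lines and the blow-up proof of the linear estimate belong to the infinite dimensional Lyapunov-Schmidt method of \cite{PR,DKW,DKWY}, also used in \cite{AKR}. Adding a projection to remove a kernel is E.~Schmidt's classical device, applied here on each normal line. Lemma \ref{liouville} is a variant of the nondegeneracy lemma of \cite{PR,DKW}, and we prove it by the classical Darboux factorisation. The phase plane in Section \ref{secGeo} goes back to \cite{BDG,ABPRS}. Apart from Theorem \ref{thSigma}, we use only textbook facts about differential equations and fixed points.

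The paper is arranged as follows. Section \ref{secGeo} collects the geometry. Section \ref{secJT} treats the Jacobi-Toda system and proves Theorem \ref{thJT}. Section \ref{secApp} estimates the error of the approximate solution. Section \ref{secLS} carries out the reduction and proves parts (i) and (ii) of Theorem \ref{thMain}, and Section \ref{secEn} proves part (iii).

From now on $\Sigma$ is admissible and $\eps$ is small. The constants $c,C>0$, and those in $O(\cdot)$, depend only on $\Sigma$. Terms $o(1)$ tend to zero uniformly as $\eps\to0$.

\section{Invariant minimal hypersurfaces}\label{secGeo}

\subsection{The profile curve}
We work on $M:=\Sigma_\eps$. Let $(a,b)$ now denote the profile curve of $M$, with arc length $s\ge0$. Invariant functions on $M$ are identified with functions of $s$. Set
\[
r:=|p|\ge\eps^{-1},\qquad \rho:=a^{m-1}b^{n-1},\qquad \alpha:=\rho'/\rho,\qquad \beta:=|A_M|^2 .
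\]
On invariant functions, $\Delta_M=\partial_s^2+\alpha\partial_s$, and the Jacobi operator is $J:=\Delta_M+\beta$. Minimality gives $\Delta_Mr^2=2N$. Since $|r'|\le1$, it follows that
\begin{equation}\label{lapr}
\Delta_Mr=O(r^{-1}),\qquad \Delta_M\log r=O(r^{-2}).
\end{equation}
Write $(a',b')=(\cos\theta,\sin\theta)$ and choose the normal $\nu=(-b'x,a'y)$. The principal curvatures $\kappa_1,\dots,\kappa_N$ are $\kappa_1=\theta'$, then $b'/a$ repeated $m-1$ times, and $-a'/b$ repeated $n-1$ times.

\begin{lemma}\label{geo}
We have $c(\eps^{-1}+s)\le r\le C(\eps^{-1}+s)$ and $|\kappa_i|+r|\kappa_i'|\le C/r$. Moreover,
\begin{equation}\label{kint}
\int_0^\infty k\,ds\le C,\qquad\text{where}\quad k:=\Big(\frac{r'}{r}-\alpha\Big)_++\frac{|r^2\beta-(N-1)|}{r}.
\end{equation}
\end{lemma}

\begin{proof}
The statements are invariant under dilation, so take $\eps=1$. On bounded intervals they hold because $\Sigma$ is smooth and $\alpha\to+\infty$ as $s\to0$. For large $s$, write $(a,b)=r(\cos\vartheta,\sin\vartheta)$ and use the time $\tau$ defined by $d\tau=ds/r$. Then $r'=\cos(\theta-\vartheta)\to1$, and $\sum\kappa_i=0$ gives the autonomous system
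\[
\frac{d\vartheta}{d\tau}=\sin(\theta-\vartheta),\qquad
\frac{d\theta}{d\tau}=(n-1)\frac{\cos\theta}{\sin\vartheta}-(m-1)\frac{\sin\theta}{\cos\vartheta}.
\]
By Definition \ref{adm}, the orbit tends to the rest point $\vartheta=\theta=\vartheta_0$, where $\tan^2\vartheta_0=\frac{n-1}{m-1}$. The linearisation there is
\[
\begin{pmatrix}-1&1\\-(N-1)&-(N-1)\end{pmatrix}.
\]
It has negative trace and positive determinant, so the convergence is exponential in $\tau$. Near the rest point, $r\kappa_i$, $r\alpha$ and $r^2\beta$ are smooth functions of $(\vartheta,\theta)$, and at the rest point $r\alpha=r^2\beta=N-1>1$. All the claims follow.
\end{proof}

\subsection{Fermi coordinates}
In the annulus $\{\frac12<|\xi|<2\}$, the embedded hypersurfaces $\lambda\Sigma$ converge smoothly to the cone as $\lambda\to0$. So they have tubular neighbourhoods of uniform width for $0<\lambda\le1$. By scaling, there is $\delta_0\in(0,\frac12)$, independent of $\eps$, such that $(p,z)\mapsto p+z\nu(p)$ is a diffeomorphism onto
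\[
\cN:=\{p+z\nu(p):\ p\in M,\ |z|<\delta_0r\},
\]
and $|\kappa_iz|\le\frac12$ in $\cN$. We call the segments $\{p=\text{const}\}$ \emph{fibres}, and $\int\cdot\,dz$ denotes integration along a fibre.

Put $\Theta:=(1-\kappa_1z)^2$ and $D:=\prod_i(1-\kappa_iz)$. The volume element is $D\,d\sigma_M\,dz$, and $|\partial_s|^2=\Theta$. Hence, on invariant functions,
\begin{equation}\label{lap}
\Delta=\partial_z^2+\Theta^{-1}\Delta_M+\gamma_1\partial_z+\gamma_2\partial_s,\qquad
\gamma_1:=\partial_z\log D,\quad\gamma_2:=\Theta^{-1}\partial_s\log(D/\Theta).
\end{equation}
Lemma \ref{geo} and $\sum\kappa_i=0$ give
\begin{equation}\label{coef}
\Theta=1+O(|z|/r),\qquad\gamma_1=-\beta z+O(z^2/r^3),\qquad\gamma_2=O(|z|/r^2).
\end{equation}

\section{The Jacobi-Toda system}\label{secJT}

Set
\[
\omega=\omega(r):=\frac{\log r}{r},\qquad \sigma_1:=1,\quad\sigma_2:=-1,\qquad c_0:=\int_\R(H')^2=\frac{2\sqrt2}{3},\qquad a_0:=\frac{16}{c_0}.
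\]
The unknown of the whole construction is an element of
\[
\cK:=\{g=(g_1,g_2)\in L^\infty(0,\infty)^2:\ |g_j|\le r^{-5/2}\text{ a.e.}\}.
\]
This set is convex, and it is compact and metrisable in the weak-$*$ topology. For $g\in\cK$ we consider the initial value problem
\begin{equation}\label{JT}
\begin{gathered}
Jh_j+\sigma_ja_0\eta=g_j\quad(j=1,2),\qquad\text{where }\eta:=e^{-\sqrt2(h_2-h_1)},\\
h_2(0)=-h_1(0)=\tfrac1{\sqrt2}\log r(0),\qquad h_1'(0)=h_2'(0)=0 .
\end{gathered}
\end{equation}

\begin{proposition}\label{ode}
For each $g\in\cK$, problem \eqref{JT} has a unique solution $h=(h_1,h_2)$, with $h_j\in C^{1,1}_{\rm loc}(M)$. It satisfies
\begin{equation}\label{hest}
|h_j|\le C\log r,\qquad|h_j'|\le C\omega,\qquad|\Delta_Mh_j|+\eta\le C\omega^2,\qquad|h_1+h_2|\le C .
\end{equation}
In particular, $h_2-h_1\ge\frac43\log r$. If $g^\ell\to g$ in $\cK$, then $h^\ell\to h$ locally uniformly.
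\end{proposition}

\begin{proof}
The functions $v=h_1+h_2$ (case $l=0$) and $v=h_2-h_1$ (case $l=1$) must solve
\[
Jv=2la_0e^{-\sqrt2v}+G,\qquad v(0)=l\sqrt2\log r(0),\qquad v'(0)=0,
\]
with $G=g_2+(-1)^lg_1$, so that $|G|\le2r^{-5/2}$. Equivalently,
\begin{equation}\label{volterra}
v(s)=v(0)+\int_0^s\int_0^t\frac{\rho(\tau)}{\rho(t)}\big(2la_0e^{-\sqrt2v}-\beta v+G\big)(\tau)\,d\tau\,dt .
\end{equation}
Since $\rho$ is increasing near $0$, the kernel is locally bounded. Picard iteration gives a unique solution, which continues as long as it stays bounded. Near $s=0$ both $v'/s$ and $v''$ are bounded, so $v$ is locally $C^{1,1}$ on $M$.

Put $y:=v-l\sqrt2\log r$. By \eqref{lapr},
\[
r^2\Delta_My=2la_0e^{-\sqrt2y}-r^2\beta v+O(l+r^{-1/2}).
\]
Consider the energy
\[
E:=1+r^2(y')^2+(N-1)v^2+2\sqrt2\,la_0e^{-\sqrt2y}.
\]
We differentiate, using $y''=\Delta_My-\alpha y'$ and $v'=y'+O(l/r)$. The exponential terms cancel, and we obtain
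\[
E'=2\Big(\frac{r'}r-\alpha\Big)r^2(y')^2+2\big(N-1-r^2\beta\big)vy'+O\Big((l+r^{-1/2})|y'|+\frac{l|v|}{r}\Big).
\]
Since $r|y'|\le\sqrt E$ and $|v|\le\sqrt E$, this yields
\[
(\sqrt E)'\le k\sqrt E+C\big(l\,r^{-1}+r^{-3/2}\big).
\]
Now $\sqrt{E(0)}\le C(1+l\log r(0))$, and $r$ is comparable to $\eps^{-1}+s$. Gronwall's inequality and \eqref{kint} give
\[
\sqrt E\le C(1+l\log r).
\]
So the solution is global. For $l=1$ we have $\eta=r^{-2}e^{-\sqrt2y}\le Cr^{-2}E\le C\omega^2$. The other bounds in \eqref{hest} follow from the bound on $E$ and from \eqref{JT}. The lower bound on $h_2-h_1$ follows from $\eta\le C\omega^2$ and $r\ge\eps^{-1}$.

Finally, let $g^\ell\to g$ in $\cK$. By \eqref{hest}, every subsequence of $h^\ell$ has a locally uniformly convergent subsequence. We can pass to the limit in \eqref{volterra}, and uniqueness identifies the limit as $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thJT}]
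Take $\eps^2=a_0\delta/a_\star$ and $g=0$. Then $w(p):=(h_2-h_1)(p/\eps)$ solves $\eps^2(\Delta_\Sigma w+|A_\Sigma|^2w)=2a_0e^{-\sqrt2w}$ on $\Sigma$, which is the required equation. It is smooth by elliptic regularity.
\end{proof}

\section{The approximate solution}\label{secApp}

Fix $g\in\cK$ and let $h$ be given by Proposition \ref{ode}. All estimates below are uniform in $g$, and identities that involve second derivatives hold almost everywhere. We write $H_j,H_j',H_j'',\dots$ for $H,H',H'',\dots$ evaluated at $z-h_j(s)$.

Fix a smooth $\chi_0:\R\to[0,1]$ equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$, and set $\chi:=\chi_0(z/(\delta_0r))$. Define
\[
U:=\chi\,(H_1-H_2)-1,\qquad Z_j:=\sigma_j\chi H_j'\qquad\text{in }\cN,
\]
and $U:=-1$, $Z_j:=0$ outside $\cN$. These are invariant functions in $C^{1,1}_{\rm loc}(\R^{N+1})$.

\begin{lemma}\label{error}
We have $S(U)=0$ outside $\cN$ and $|S(U)|\le C\omega^2$ in $\cN$. For $i,j\in\{1,2\}$,
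\begin{gather}
\int\Theta\,S(U)Z_j\,dz=-c_0g_j+O(\omega^3),\label{proj}\\
\int\Theta Z_iZ_j\,dz=c_0\delta_{ij}+O(\omega),\label{gram}\\
\int\Big(|\partial_sZ_j|+|\Delta_MZ_j|+\big|\partial_z^2(\Theta Z_j)+F'(U)\Theta Z_j\big|+(|\gamma_1|+|\gamma_2|)|Z_j|\Big)dz=O(\omega).\label{kernel}
\end{gather}
\end{lemma}

\begin{proof}
We use repeatedly that $H'=(1-H^2)/\sqrt2$ decays exponentially and that $|H''|+|H'''|\le CH'$. Since $|h_j|\le C\log r$, each factor $|z|$ multiplying $H_j'$ costs at most a factor $C\log r$, both pointwise and in integrals.

Where $\chi\ne1$ we have $|z|\ge\delta_0r/4$. There $H_1-H_2$, $H_j'$ and all their derivatives that occur below are $O(e^{-cr})$, while the derivatives of $\chi$ that occur are bounded, by \eqref{lapr}. Up to errors $O(e^{-cr})$, we may therefore replace $\chi$ by $1$, and extend integrals of expressions in $H_j$ to all $z\in\R$. We do so for the rest of the proof.

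\emph{Step 1: the overlap of the layers.} Set $e_1:=1+H_2$ and $e_2:=1-H_1$. Then
\begin{equation}\label{near}
U=\sigma_jH_j-e_j\qquad(j=1,2).
\end{equation}
The formula $(1+H)/(1-H)=e^{\sqrt2t}$ gives
\begin{equation}\label{prod}
e_1e_2=\eta\,(1+H_1)(1-H_2)\le4\eta .
\end{equation}
For $i\ne j$ we have $H_j'\le\sqrt2\,e_i$. So $e_jH_j'$ is bounded both by $C\eta\le C\omega^2$ and by $2H_j'$. Taking the geometric mean,
\begin{equation}\label{overlap}
e_jH_j'\le C\omega\sqrt{H_j'},\qquad H_1'H_2'\le C\omega\sqrt{H_j'}\qquad(j=1,2).
\end{equation}
Together with \eqref{coef}, this proves \eqref{gram}. Next, $H'''=-F'(H)H'$ and $F'$ is even, so \eqref{near} gives
\[
|H_j'''+F'(U)H_j'|\le Ce_jH_j'.
\]
Also $\Theta_z$ and $\Theta_{zz}$ are $O(1/r)$, and $|\partial_sH_j'|+|\Delta_MH_j'|\le C\omega H_j'$ by \eqref{hest}. With \eqref{coef} and \eqref{overlap}, these bounds prove \eqref{kernel}.

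\emph{Step 2: the error.} By \eqref{lap}, \eqref{coef} and \eqref{hest},
\[
S(H_j)=\Theta^{-1}\big((h_j')^2H_j''-(\Delta_Mh_j)H_j'\big)+(\gamma_1-\gamma_2h_j')H_j'=B_j+O(\omega^3),
\]
where
\[
B_j:=-(Jh_j)H_j'+(h_j')^2H_j''-\beta\,(z-h_j)H_j'=O(\omega^2).
\]
Expanding the cubic and using \eqref{prod}, we find
\[
I:=F(H_1)-F(H_2)-F(U)=3(H_1-H_2)e_1e_2=3\eta\,(H_1-H_2)(1+H_1)(1-H_2).
\]
Therefore
\[
S(U)=B_1-B_2-I+O(\omega^3)=O(\omega^2).
\]

\emph{Step 3: the projection.} Since $S(U)=O(\omega^2)$, replacing $\Theta$ by $1$ in \eqref{proj} costs $O(\omega^3)$. The functions $H''H'$ and $t(H')^2$ are odd, so
\[
\int B_jH_j'\,dz=-c_0Jh_j .
\]
For $i\ne j$ we have $|B_i|\le C\omega^2(1+|z-h_j|)H_i'$, so $\int B_iH_j'\,dz=O(\omega^3)$ by \eqref{overlap}. Finally,
\[
I=3\eta\,(1+\sigma_jH_j-e_j)(1+\sigma_jH_j)(2-e_j)=6\eta\,(1+\sigma_jH_j)^2+O(\eta e_j).
\]
As $\int_\R(1\pm H)^2H'=\frac83$, estimate \eqref{overlap} gives $\int IH_j'\,dz=16\eta+O(\omega^3)$. Thus the integral in \eqref{proj} equals $-c_0(Jh_j+\sigma_ja_0\eta)+O(\omega^3)$, and \eqref{JT} concludes the proof.
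\end{proof}

\section{The Lyapunov-Schmidt reduction}\label{secLS}

For a bounded invariant function $\phi$ on $\R^{N+1}$, define
\[
c_j[\phi](s):=\int\phi Z_j\,dz,\qquad\Pi\phi:=c_1[\phi]Z_1+c_2[\phi]Z_2,
\]
with $\Pi\phi=0$ outside $\cN$. For each $g\in\cK$ we first solve the \emph{auxiliary equation}
\begin{equation}\label{aux}
S(U+\phi)=\Pi\phi\qquad\text{in }\R^{N+1},
\end{equation}
with no constraint on $\phi$. We then choose $g$ so that the \emph{bifurcation equation} $c_1[\phi]=c_2[\phi]=0$ holds.

\subsection{Function spaces and the linear operator}
Let $W(\xi):=\omega(|\xi|+\eps^{-1})$. This weight is comparable to $\omega(r)$ in $\cN$, and it satisfies $W\le\eps|\log\eps|$ and $|\nabla\log W|\le\eps$. Let $Y$ be the space of invariant measurable functions with
\[
\|f\|:=\|W^{-2}f\|_{L^\infty(\R^{N+1})}<\infty,
\]
and let $X:=\{\phi\in Y:\Delta\phi\in Y\}$, with norm $\|\phi\|_X:=\|\phi\|+\|\Delta\phi\|$. Both are Banach spaces. By the interior $L^q$ estimates \cite[Chapter 9]{GT}, we have $X\subset W^{2,q}_{\rm loc}$ for all $q<\infty$, and $\|\nabla\phi\|\le C\|\phi\|_X$. The operator $\Pi-F'(U)$ has norm at most $C$ on $Y$. Set
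\[
L:=-\Delta-F'(U)+\Pi:X\to Y .
\]

Recall that a bounded entire solution of $-\Delta f+Vf=0$ vanishes if $V$ is smooth and $\inf V>0$. Indeed, the maximum principle bounds $|f|$ by every positive multiple of the supersolution $K+|\xi|^2$, with $K$ large.

\begin{lemma}\label{liouville}
Let $\lambda\ge0$ and let $\psi(y,t)$ be a bounded weak solution in $\R^N\times\R$ of
\[
-\Delta\psi+(3H(t)^2-1+\lambda)\psi+\mu(y)H'(t)=0,\qquad\mu(y):=\int_\R\psi(y,t)H'(t)\,dt .
\]
Then $\psi=0$.
\end{lemma}

\begin{proof}
Multiplying by $H'$ and integrating in $t$ gives $-\Delta\mu+(\lambda+c_0)\mu=0$, so $\mu=0$. Then $\psi$ is smooth, with bounded gradient. We have
\[
\begin{aligned}
(-\partial_t+\sqrt2H)(\partial_t+\sqrt2H)&=-\partial_t^2+3H^2-1,\\
(\partial_t+\sqrt2H)(-\partial_t+\sqrt2H)&=-\partial_t^2+1+H^2 .
\end{aligned}
\]
So the bounded function $\zeta:=(\partial_t+\sqrt2H)\psi$ solves $-\Delta\zeta+(1+H^2+\lambda)\zeta=0$, and hence vanishes. Since $\zeta=H'\partial_t(\psi/H')$, we get $\psi=q(y)H'(t)$ for some $q$. Finally, $c_0q=\mu=0$.
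\end{proof}

\begin{proposition}\label{linear}
For small $\eps$ and every $g\in\cK$, the operator $L:X\to Y$ is invertible, and $\|L^{-1}f\|_X\le C\|f\|$.
\end{proposition}

\begin{proof}
For $\lambda\ge1$, the inverse of $-\Delta+\lambda:X\to Y$ is convolution with the Bessel kernel $G_\lambda>0$. Its norm on $Y$ is at most $\int G_\lambda(\xi)e^{2\eps|\xi|}d\xi\le C/\lambda$. By a Neumann series, $L+\lambda_0$ is invertible for some $\lambda_0$ independent of $\eps$ and $g$. By the method of continuity \cite[Theorem 5.2]{GT}, it suffices to prove that
\begin{equation}\label{apriori}
\|\phi\|\le C\|(L+\lambda)\phi\|\qquad\text{for }\phi\in X,\ 0\le\lambda\le\lambda_0,
\end{equation}
because the equation then bounds $\|\Delta\phi\|$ as well.

Suppose that \eqref{apriori} fails. Then there are sequences $\eps\to0$, $g$, $\lambda$ and $\phi$, whose index we omit, with $\|\phi\|=1$ and $\|(L+\lambda)\phi\|\to0$. Choose points $\xi_0$ with $|\phi(\xi_0)|\ge\frac12W(\xi_0)^2$. We may assume that $\lambda\to\bar\lambda$.

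For any points $\xi_1$ at bounded distance from $\xi_0$, the functions $\phi(\xi_1+\cdot)/W(\xi_1)^2$ are bounded by $e^{2\eps|\cdot|}$ and have locally bounded Laplacians. So, in any orthonormal frames, a subsequence converges in $C^1_{\rm loc}$ to a function $\psi\not\equiv0$ with $|\psi|\le1$. Let $\Gamma_j:=\{z=h_j\}\subset\cN$. Along a subsequence, one of two cases occurs.

\emph{Case 1: $\dist(\xi_0,\Gamma_1\cup\Gamma_2)\to\infty$.} Take $\xi_1=\xi_0$. In $\cN$ we have $|z-h_j|\ge\dist(\cdot,\Gamma_j)$. Hence $U^2\to1$ and $Z_j\to0$ uniformly on balls of fixed radius about $\xi_1$. Also $|\Pi\phi|\le CW^2(|Z_1|+|Z_2|)$. The limit therefore solves $-\Delta\psi+(2+\bar\lambda)\psi=0$, which forces $\psi=0$.

\emph{Case 2: $\dist(\xi_0,\Gamma_j)$ is bounded for some $j$.} Take $\xi_1\in\Gamma_j$ at bounded distance from $\xi_0$. Use Cartesian coordinates $(y,t)$ centred at $\xi_1$, with the fibre through $\xi_1$ as $t$-axis, oriented by $\nu$. On balls of fixed radius we eventually have $\chi=1$, and
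\[
|\nabla\nu|\le C/r,\qquad\nabla(z-h_j)=\nu+O(\omega),\qquad h_2-h_1\to\infty .
\]
So the fibres converge to vertical lines and, locally uniformly,
\[
z-h_j\to t,\qquad U\to\sigma_jH(t),\qquad Z_j\to\sigma_jH'(t),\qquad Z_i\to0\quad(i\ne j).
\]
The function $\phi/W(\xi_1)^2$ is uniformly bounded along the whole of each fibre that meets such a ball. Dominated convergence then gives
\[
\frac{\Pi\phi}{W(\xi_1)^2}\longrightarrow H'(t)\int_\R\psi(y,\tau)H'(\tau)\,d\tau .
\]
Thus $\psi$ solves the equation of Lemma \ref{liouville} with $\lambda=\bar\lambda$, and again $\psi=0$.

Both cases contradict $\psi\not\equiv0$.
\end{proof}

\subsection{The auxiliary equation}

\begin{proposition}\label{auxprop}
There is $\Lambda>0$ such that, for small $\eps$ and every $g\in\cK$, equation \eqref{aux} has a unique solution $\phi=\phi_g\in X$ with $\|\phi\|\le\Lambda$. It satisfies
\begin{equation}\label{phiest}
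|\phi|+|\nabla\phi|\le CW^2 .
\end{equation}
If $g^\ell\to g$ in $\cK$, with $\eps$ fixed, then $\phi_{g^\ell}\to\phi_g$ locally uniformly.
\end{proposition}

\begin{proof}
With $Q(\phi):=-3U\phi^2-\phi^3$, equation \eqref{aux} reads
\[
\phi=L^{-1}\big(S(U)+Q(\phi)\big).
\]
By Lemma \ref{error} and Proposition \ref{linear}, $\|L^{-1}S(U)\|\le\Lambda/2$ for some $\Lambda$ independent of $\eps$ and $g$. On the ball $\{\|\phi\|\le\Lambda\}$ of $Y$, the map $Q$ has Lipschitz constant $O(\sup W^2)=o(1)$, and $Q(0)=0$. The contraction principle gives existence and uniqueness. It also gives $\|\phi\|_X\le C$, and hence \eqref{phiest}.

Let $g^\ell\to g$. By Proposition \ref{ode}, the corresponding functions $U$ and $Z_j$ converge locally uniformly. By \eqref{phiest}, every subsequence of $\phi_{g^\ell}$ has a locally uniformly convergent subsequence. Its limit $\phi$ satisfies $\|\phi\|\le\Lambda$ and solves \eqref{aux} for $g$ in the sense of distributions. Hence $\phi\in X$, and $\phi=\phi_g$ by uniqueness.
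\end{proof}

\subsection{The bifurcation equation}

\begin{proposition}\label{bif}
For small $\eps$ there is $g\in\cK$ such that $S(U+\phi_g)=0$.
\end{proposition}

\begin{proof}
For $g\in\cK$, write $\phi=\phi_g$ and $c_j=c_j[\phi]$. Then $c_j\in W^{2,q}_{\rm loc}(M)$ for all $q<\infty$, and $c_j=O(\omega^2)$. Equation \eqref{aux} is
\[
\Delta\phi+F'(U)\phi+S(U)+Q(\phi)=c_1Z_1+c_2Z_2 .
\]
We multiply it by $\Theta Z_j$ and integrate along a fibre. By \eqref{lap}, the factor $\Theta$ makes the coefficient of $\Delta_M\phi$ equal to one. Integrating by parts twice in $z$, and using
\[
Z_j\Delta_M\phi=\Delta_M(\phi Z_j)-2\phi_s\,\partial_sZ_j-\phi\,\Delta_MZ_j,
\]
we obtain
\[
\begin{aligned}
\int\Theta\big(\Delta\phi+F'(U)\phi\big)Z_j\,dz
={}&\Delta_Mc_j-\int\big(2\phi_s\,\partial_sZ_j+\phi\,\Delta_MZ_j\big)dz\\
&+\int\phi\,\big(\partial_z^2(\Theta Z_j)+F'(U)\Theta Z_j\big)dz+\int(\gamma_1\phi_z+\gamma_2\phi_s)\Theta Z_j\,dz .
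\end{aligned}
\]
No second derivative of $\phi$ remains in the last three integrals, and they are $O(\omega^3)$ by \eqref{kernel} and \eqref{phiest}. Since $Q(\phi)=O(\omega^4)$, the estimates \eqref{proj} and \eqref{gram} yield
\[
\Delta_Mc_j-c_0g_j=c_0c_j+O(\omega^3).
\]
Consequently, the map $T=(T_1,T_2)$ defined by
\[
T_j(g):=g_j+c_j-c_0^{-1}\Delta_Mc_j
\]
satisfies $|T_j(g)|\le C\omega^3\le r^{-5/2}$ for small $\eps$, because $r\ge\eps^{-1}$. So $T$ maps $\cK$ into itself.

If $g^\ell\to g$ in $\cK$, the corresponding functions $c_j$ converge locally uniformly, by Propositions \ref{ode} and \ref{auxprop}. Then $T(g^\ell)\to T(g)$ as distributions on $(0,\infty)$. Since the sequence lies in $\cK$, it also converges weakly-$*$. Thus $T$ is continuous.

The Schauder-Tychonoff theorem states that a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point. Let $g$ be a fixed point of $T$. Then
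\[
\Delta_Mc_j=c_0c_j\quad\text{on }M .
\]
So $c_j$ is smooth. It tends to zero at infinity, and the maximum principle gives $c_j=0$. Hence $\Pi\phi_g=0$, and \eqref{aux} becomes \eqref{AC}.
\end{proof}

\subsection{Proof of parts (i) and (ii) of Theorem \ref{thMain}}
Let $g$ be as in Proposition \ref{bif} and set $u_\eps:=U+\phi_g$. This is a bounded invariant solution of \eqref{AC}, and it is smooth by elliptic regularity. This proves (i).

Outside $\cN$ we have $u_\eps=-1+o(1)$. Split each fibre at $z=(h_1+h_2)/2$. On the part that contains $h_j$ we have $e_j\le2\sqrt\eta\le C\omega$ and $H_i'\le\sqrt2\,e_j$ for $i\ne j$. By \eqref{near} and \eqref{phiest}, on that part
\begin{equation}\label{profile}
u_\eps=\sigma_jH_j+O(\omega),\qquad\partial_zu_\eps=\sigma_jH_j'+O(\omega).
\end{equation}
So $u_\eps$ does not vanish there when $|z-h_j|\ge1$. On the interval $|z-h_j|\le1$ it changes sign, and $\sigma_j\partial_zu_\eps>0$. Each fibre therefore contains exactly two zeros $f_1<f_2$, with $|f_j-h_j|<1$.

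The functions $f_j$ are invariant, and they are smooth by the implicit function theorem. Their normal graphs are disjoint, closed and connected, so they are the two components of $\{u_\eps=0\}$. The bounds on $f_j$ follow from $|h_1+h_2|\le C$ and $\frac43\log r\le h_2-h_1\le C\log r$. This proves (ii). \qed

\section{The energy on balls}\label{secEn}

We prove part (iii) of Theorem \ref{thMain}. By \eqref{phiest}, \eqref{profile} and the definition of $U$,
\[
|\nabla u_\eps|^2+(1-u_\eps^2)^2\le C\,\mathbf 1_{\cN}\,(H_1'+H_2')+CW^2\qquad\text{in }\R^{N+1}.
\]
Since $W(\xi)^2\le C/|\xi|$, the integral of the last term over $B_R$ is at most $CR^N$. At a point of $\cN\cap B_R$ we have $r\le2R$, and hence $s\le CR$ by Lemma \ref{geo}. Using $D\le C$, $\rho\le r^{N-1}$ and $\int_\R H'=2$, we conclude that
\[
\int_{\cN\cap B_R}(H_1'+H_2')\,d\xi\le C\int_{\{s\,:\,r(s)\le2R\}}\rho\,ds\le CR^N .
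\]
The constants do not depend on $\eps$ or $R$, and the proof of Theorem \ref{thMain} is complete. \qed

\end{document}
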